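# An exact time-local master equation for the reduced open-system dynamics under a finite-duration measurement of arbitrary strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a finite system that undergoes a Lindbladian measurement while it interacts with a Gaussian, non-Markovian environment. The hybrid master equation of Brasil and Napolitano treats this problem to second order, with no error estimate. For exponentially decaying correlations and weak but finite coupling, we prove that their equation is the first term of a series that converges, uniformly in time, to an exact time-local equation. This requires a measurement rate below the inverse correlation time, and that threshold is sharp. For measurements of arbitrary strength, we regularize the backward propagator and obtain an exact equation with a constant generator and an exponentially decaying source. Its semigroup approximates the true dynamics uniformly in time, in the Hamiltonian and in the measurement, with no gap or mixing hypothesis. The results are illustrated by a qubit under phase noise and an incompatible measurement.

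## I. Introduction

The Lindblad equation [1] describes irreversible quantum processes without memory [2], among them a measurement spread over a finite time [3]. A measured system, however, is also exposed to an environment whose memory need not be negligible. When the measurement acts on the time scale of that memory, the two effects cannot simply be added.

Brasil and Napolitano [4] approached this problem by including the measurement in the unperturbed evolution and applying Nakajima-Zwanzig projectors. Their hybrid master equation, later applied to state protection and measurement times [5], is of second order in the coupling. They suggested that higher orders should be accessible. The obstacle is that their interaction picture runs the measurement backwards, and the backward propagator grows exponentially.

More is known when the unperturbed evolution is Hamiltonian. Let $\Gamma$ be the interaction rate of a Gaussian bath and $\tau$ its correlation time. The Redfield equation then holds up to a residual of order $\Gamma^2\tau$ [6,7]. Agerskov and Nathan [8] recently obtained time-local equations whose error bound, at the optimal finite order, scales as $\Gamma e^{-2/\sqrt{\Gamma\tau}}$. Time-uniform bounds on the state are available under a golden-rule condition [9], in terms of the inverse Liouvillian gap [10], or under rapid mixing [11]. None of these results includes a measurement.

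In this paper, we obtain three results.

1. If the measurement rate $m$ obeys $m\tau<1$ and $8\Gamma\tau<(1-m\tau)^2$, the hybrid expansion converges geometrically at all times, in any dimension [Eq. (17)]. Already for $m=0$, the residual of [8] is thus replaced by zero for exponentially decaying correlations.
2. For a $d$-level system with any Hamiltonian and any measurement, a constant generator reproduces the exact dynamics within $800d^6\Gamma\tau$ at all times, whenever this number is below one [Eq. (23)]. Its residual decays exponentially in time.
3. For correlations that are merely integrable, the residual is bounded by their tail [Eq. (25)]. At weak coupling, this improves on [8] under the hypotheses made there.

Several tools are borrowed. Bounds on connected Wick diagrams, and the separation of long from short pairings, appear in [12,13]. The fixed-point relation between memory kernels and time-local generators is due to Nestmann, Bruch and Wegewijs [14]. The reduction of equations with small delay to ordinary ones goes back to Ryabov and Driver [15], and Blaschke products were used to bound powers of quantum channels in [16].

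Section II fixes the model, and Sec. III establishes the properties of the memory kernel and of the regularized backward propagator. The master equations are derived in Sec. IV. In Sec. V, a qubit shows how the equation of [4] fails and in which respects our results are optimal.

## II. Definitions

Let us set $\hbar=1$ and take a system of dimension $d\geq2$. The global state obeys

$$\frac{d}{dt}\rho_{SB}=\mathcal S\rho_{SB}-i\Big[H_B+\sum_\alpha A_\alpha\otimes B_\alpha,\ \rho_{SB}\Big],\tag{1}$$

where the sum is finite, $A_\alpha$ and $B_\alpha$ are Hermitian, and $\|A_\alpha\|\le1$. The superoperator $\mathcal S$ acts on the system alone:

$$\mathcal SX=-i[H_S,X]+\mathcal DX,\qquad \mathcal DX=\sum_j\Big(L_jXL_j^\dagger-\tfrac12\{L_j^\dagger L_j,X\}\Big).$$

The $L_j$ are arbitrary. For the initial state $\rho_S(0)\otimes\rho_B$, we write the reduced state as $\rho_S(t)=\Phi(t)\rho_S(0)$.

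Superoperators are measured in the diamond norm, so that $\|\Phi(t)\|=\|e^{\mathcal St}\|=1$ for $t\ge0$. The *measurement rate* is $m=\|\mathcal D\|$. For functions of time, we use

$$\|F\|_\kappa=\int_0^\infty e^{\kappa u}\|F(u)\|\,du,\qquad (F*F')(t)=\int_0^tF(t-s)F'(s)\,ds.$$

The bath is stationary and Gaussian, with any mean value absorbed into $H_S$. Its correlation functions $C_{\alpha\beta}(u)=\mathrm{Tr}[B_\alpha(u)B_\beta\rho_B]$ are continuous and integrable. Let us define

$$c(u)=4\sum_{\alpha\beta}|C_{\alpha\beta}(u)|,\qquad \hat c(x)=\int_0^\infty c(u)e^{xu}du,\qquad \Gamma=\hat c(0).\tag{2}$$

This $\Gamma$ coincides with that of [8]. We say that the bath has *correlation time* $\tau$ if

$$\hat c(x)\le\frac{\Gamma}{1-x\tau}\qquad(0\le x<1/\tau).\tag{3}$$

By convexity of $\hat c$, every exponentially decaying $c$ satisfies Eq. (3) for some $\tau$. The condition also follows if $\int_0^\infty u^nc(u)du\le\Gamma\, n!\,\tau^n$ for all $n$.

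The Dyson series and Wick's theorem express $\Phi(t)$ as a sum of *diagrams* [2,12]. A diagram is a finite, unordered set of *lines* $[s_j,t_j]\subset[0,t]$. Each line inserts two superoperators, summed over $\alpha$ and $\beta$:

$$\begin{aligned}X&\mapsto C_{\alpha\beta}(t_j-s_j)A_\beta X-C_{\alpha\beta}(t_j-s_j)^*XA_\beta&&\text{at time }s_j,\\ X&\mapsto-[A_\alpha,X]&&\text{at time }t_j.\end{aligned}\tag{4}$$

Between insertions the system evolves with $\mathcal S$, and all endpoints are integrated. Only forward propagators occur, so a diagram has norm at most $\prod_jc(t_j-s_j)$, whatever the measurement. If $\Phi_n$ collects the diagrams with $n$ lines, then $\|\Phi_n(t)\|\le(\Gamma t)^n/n!$.

A diagram is *connected* if the union of its lines is an interval. Let $\mathcal K_n(u)$ be the sum of the connected $n$-line diagrams with extreme endpoints fixed at $0$ and $u$. Let $k_n(u)\geq\|\mathcal K_n(u)\|$ be the same sum with the scalar weights $\prod_jc(t_j-s_j)$. Finally, put $\mathcal K=\sum_n\mathcal K_n$ and $k=\sum_nk_n$.

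## III. The superoperator properties of $\mathcal K$ and $\mathcal R$

*The memory kernel.* The extreme endpoints belong either to one line or to two, so $k(u)\le[c(u)+\Gamma^2]e^{\Gamma u}$. Splitting off the last connected component of each diagram gives $\Phi=e^{\mathcal S\cdot}+e^{\mathcal S\cdot}*\mathcal K*\Phi$. This is the Nakajima-Zwanzig equation,

$$\dot\Phi=\mathcal S\Phi+\mathcal K*\Phi,\qquad\Phi(0)=1.\tag{5}$$

By Eq. (4), $\mathcal K(u)$ preserves Hermiticity and has traceless output.

Let us estimate $\sum_nr^n\|k_n\|_\kappa$ for $r\ge1$ and $\kappa\geq0$. In a connected diagram, call the line that ends last the root. Since the union has no gaps, the right end of every other line lies inside a line that ends later, and we choose one such line as its parent. We therefore obtain an upper bound by summing over all rooted trees of lines in which the right end of each child lies inside its parent.

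The length of the union is at most the sum of the lengths. Hence each line of length $v$ can be given the weight $rc(v)e^{\kappa v}$. Its children are unordered, and their right ends range over an interval of length $v$. The total weight $x_h$ of the trees with at most $h$ generations thus obeys $x_0=0$ and

$$x_{h+1}=r\int_0^\infty dv\,c(v)e^{\kappa v}\sum_{l\ge0}\frac{(vx_h)^l}{l!}=r\,\hat c(\kappa+x_h).$$

If $r\hat c(\kappa+b)\le b$, induction gives $x_h\le b$ for every $h$. Therefore,

$$r\,\hat c(\kappa+b)\le b\quad\Longrightarrow\quad\sum_{n\geq1}r^n\|k_n\|_\kappa\le b.\tag{6}$$

*The regularized backward propagator.* We next construct a superoperator that inverts a dissipative evolution on its slow modes without amplifying the fast ones. Spectral projections cannot be used in general, because their norms are not uniformly bounded.

Given $\kappa>0$, put

$$N=d^2,\qquad\nu=\frac{\kappa}{7N^2},\qquad a=6N\nu,$$

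so that $Na+\nu\le\kappa$. Take any superoperator $\mathcal G$ with $\|\mathcal G\|\le\nu/2$, and write $\mathcal L=\mathcal S+\mathcal G$ and $\mathcal M=\mathcal L-\nu$. Then $\|e^{\mathcal Mt}\|\le e^{-\nu t/2}$.

Let $-\gamma_j+i\omega_j$ be the $N$ eigenvalues of $\mathcal M$, with algebraic multiplicity. We call them slow if $\gamma_j\le a$ and fast otherwise. For $u>0$, let us define

$$w_j=e^{[-\varphi(\gamma_j)+i\omega_j]u},\qquad\varphi(\gamma)=\max\{0,\min(\gamma,2a-\gamma)\},$$

$$p(z)=\prod_{j=1}^N\frac{1-z/w_j}{1-\bar w_jz}=1-zq(z),\qquad\mathcal R_{\mathcal G}(u)=e^{-\nu u}q(e^{\mathcal Mu}).\tag{7}$$

The failure of $\mathcal R_{\mathcal G}(u)$ to invert $e^{\mathcal Lu}$ is

$$\mathcal X=1-\mathcal R_{\mathcal G}(u)e^{\mathcal Lu}=p(e^{\mathcal Mu}).\tag{8}$$

Factors with $|w_j|=1$ are identically one. Hence $p$ is a Blaschke product $\beta$ of degree at most $N$, times a constant of modulus at most $e^{Nau}$.

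Hardy's inequality [17] states that a function $\sum_lf_lz^l$ analytic on the closed unit disk obeys $\sum_l|f_l|/(l+1)\le\pi\langle|f|\rangle$, where the brackets denote the mean over the unit circle. We apply it to $\beta'$, for which that mean equals the degree of $\beta$. The Taylor coefficients of $q$ then satisfy $\sum_l|q_l|\le\pi Ne^{Nau}$, and so

$$\|\mathcal R_{\mathcal G}(u)\|\le\pi Ne^{(Na-\nu)u},\qquad\|\mathcal X\|\le(1+\pi N)e^{Nau}.\tag{9}$$

For a slow eigenvalue, $w_j$ is the corresponding eigenvalue of $e^{\mathcal Mu}$. Thus $\mathcal X$ vanishes on the slow generalized eigenspaces. Let $\mathcal T=e^{\mathcal M(\ln4)/a}$, and let $z_1,\dots,z_f$ be its fast eigenvalues. Then $|z_j|\le1/4$ and

$$\mathcal X\prod_{j=1}^f(\mathcal T-z_j)=0.$$

In $\mathcal X\mathcal T^l$ we may consequently replace $z^l$ by its Newton interpolation polynomial, $\sum_{j=0}^{f-1}D_j(z-z_1)\cdots(z-z_j)$. The divided difference $D_j$ is the sum of the $\binom lj$ monomials of degree $l-j$ in $z_1,\dots,z_{j+1}$. Hence

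$$\|\mathcal X\mathcal T^l\|\le\|\mathcal X\|\sum_{j<f}\binom lj4^{j-l}\Big(\frac54\Big)^j\le5^{N-1}2^{-l}\|\mathcal X\|.$$

Since $e^{\mathcal Mt}$ is a contraction and $\min(1,Y)\le Y^{1/N}$, it follows that

$$\|\mathcal Xe^{\mathcal Mt}\|\le\|\mathcal X\|\min(1,5^Ne^{-at/2})\le5\|\mathcal X\|e^{-3\nu t}.\tag{10}$$

Now consider the error made when $\mathcal R_{\mathcal G}$ is used to recover the past,

$$\mathcal Q_u(t)=\mathbf 1_{t\ge u}\,e^{\mathcal L(t-u)}-\mathcal R_{\mathcal G}(u)e^{\mathcal Lt}.$$

For $t<u$, its norm is at most $\pi Ne^{Nau}$, by Eq. (9). For $t\ge u$, it equals $\mathcal Xe^{\mathcal L(t-u)}$, whose norm is at most $5\|\mathcal X\|e^{-2\nu(t-u)}$, by Eq. (10). Integrating and using $N\ge4$, we obtain

$$\|\mathcal Q_u\|_\nu\le\frac{6\pi N+5}{\nu}\,e^{(Na+\nu)u}\le\frac{150N^3}{\kappa}\,e^{\kappa u}.\tag{11}$$

Two more properties will be needed. First, $\mathcal R_{\mathcal G}(u)$ is continuous in $\mathcal G$. Indeed, each $q_l$ is a continuous symmetric function of the eigenvalues, and $\sum_lq_le^{l\mathcal Mu}$ converges uniformly in $\mathcal G$. Second, if $\mathcal G$ preserves Hermiticity, the spectrum is symmetric under complex conjugation. The $q_l$ are then real, and $\mathcal R_{\mathcal G}(u)$ preserves Hermiticity too.

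## IV. Tracing out the environmental memory

*Measurements slower than the bath.* Suppose that

$$r\,\hat c(m+2b)\le b\quad\text{for some } r>1,\ b>0,\tag{12}$$

and put $\kappa=m+b$. Let us multiply each line by a complex number $\zeta$ with $|\zeta|<r$. The function $\Phi_\zeta=\sum_n\zeta^n\Phi_n$ obeys Eq. (5) with the kernel $\mathcal K_\zeta=\sum_n\zeta^n\mathcal K_n$, and Eq. (6) gives $\|\mathcal K_\zeta\|_\kappa\le b|\zeta|/r$.

While $\Phi_\zeta$ is invertible, $\dot\Phi_\zeta=[\mathcal S+\mathcal G_\zeta(t)]\Phi_\zeta$, where [14]

$$\mathcal G_\zeta(t)=\int_0^tds\,\mathcal K_\zeta(t-s)\Phi_\zeta(s)\Phi_\zeta(t)^{-1}.\tag{13}$$

This function is continuous and vanishes at $t=0$. Let $[0,t_*)$ be the largest interval on which $\Phi_\zeta$ is invertible and $\|\mathcal G_\zeta\|\le b$. The Hamiltonian part of $\mathcal S$ generates isometries, so on that interval Gronwall's inequality gives

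$$\|\Phi_\zeta(s)\Phi_\zeta(t)^{-1}\|\le e^{\kappa(t-s)}\qquad(s\le t).\tag{14}$$

If $t_*$ were finite, Eq. (14) with $s=0$ would make $\Phi_\zeta(t_*)$ invertible. Equation (13) would give $\|\mathcal G_\zeta(t_*)\|\le b|\zeta|/r<b$, and the interval could be extended. Hence $t_*=\infty$.

For every $t$, then, $\mathcal G_\zeta(t)=\sum_{n\ge1}\zeta^n\mathcal G_n(t)$ is analytic and bounded by $b$ in $|\zeta|<r$. Cauchy's estimate gives $\|\mathcal G_n(t)\|\le br^{-n}$. Comparing powers of $\zeta$ determines the coefficients recursively:

$$\mathcal G_n=\Big(\dot\Phi_n-\mathcal S\Phi_n-\sum_{j=1}^{n-1}\mathcal G_j\Phi_{n-j}\Big)e^{-\mathcal St}.\tag{15}$$

The first of them,

$$\mathcal G_1(t)=\int_0^tdu\,\mathcal K_1(u)e^{-\mathcal Su},\tag{16}$$

gives precisely the master equation of [4], written in the Schrödinger picture.

Under Eq. (3), condition (12) holds with $b=(1-m\tau)/4\tau$ and $1/r=\epsilon\equiv8\Gamma\tau/(1-m\tau)^2$. We have thus obtained the first result. *If $m\tau<1$ and $\epsilon<1$, then $\Phi(t)$ is invertible at all times and, exactly,*

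$$\boxed{\frac{d\rho_S}{dt}=\Big[\mathcal S+\sum_{n=1}^\infty\mathcal G_n(t)\Big]\rho_S,\qquad\sup_{t\geq0}\|\mathcal G_n(t)\|\le\frac{2\Gamma}{1-m\tau}\,\epsilon^{\,n-1}.}\tag{17}$$

Keeping $l$ terms leaves a residual of at most $2\Gamma\epsilon^l/[(1-m\tau)(1-\epsilon)]$.

The kernel entered only through the majorants $k_n$, which do not depend on $\mathcal S$. Equation (17) therefore also holds for continuously time-dependent $H_S$ and $L_j$, with time-ordered propagators and $m=\sup_t\|\mathcal D(t)\|$.

*Measurements of arbitrary strength.* We shall see in Sec. V that, for $m\tau>1$, a homogeneous time-local equation need not exist. We look instead for a constant $\mathcal G$ and a small, exponentially decaying $\mathcal I(t)$ such that

$$\frac{d\rho_S}{dt}=(\mathcal S+\mathcal G)\rho_S(t)+\mathcal I(t)\rho_S(0).\tag{18}$$

With tildes denoting Laplace transforms, Eq. (5) reads $\tilde\Phi=(z-\mathcal S-\tilde{\mathcal K})^{-1}$. Hence Eq. (18) is equivalent to

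$$(1+\tilde{\mathcal I})(z-\mathcal S-\tilde{\mathcal K})=z-\mathcal S-\mathcal G.\tag{19}$$

Let us now assume only that $\hat c(\kappa+b)\le b$ for some $\kappa,b>0$, so that $\|\mathcal K\|_\kappa\le b$.

We begin with an explicit solution. Suppose that $\mathcal S$ has no eigenvalue with real part $-\kappa$, and let $\Pi$ be its spectral projection on the eigenvalues with larger real part. Define

$$g(t)=\begin{cases}e^{\mathcal St}(1-\Pi),&t\geq0,\\-e^{\mathcal St}\Pi,&t<0,\end{cases}\qquad\Theta=\int_{-\infty}^\infty e^{\kappa t}\|g(t)\|\,dt,$$

and $(\mathsf DF)(t)=\int_0^\infty F(u)g(t-u)\,du$. Then $\|\mathsf DF\|_\kappa\le\Theta\|F\|_\kappa$. If $\Theta b<1/2$, the linear equation

$$F=\mathcal K+(\mathsf DF)*\mathcal K$$

is solved by iteration, with $\|F\|_\kappa\le b/(1-\Theta b)$. Let us set

$$\mathcal G=\int_0^\infty du\,F(u)e^{-\mathcal Su}\Pi,\qquad\mathcal I=\mathsf DF=F*e^{\mathcal S\cdot}-\mathcal Ge^{\mathcal S\cdot}.\tag{20}$$

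Then $\tilde{\mathcal I}(z-\mathcal S)=\tilde F-\mathcal G$ and $\tilde F=(1+\tilde{\mathcal I})\tilde{\mathcal K}$, which together give Eq. (19).

Writing $E(t)=e^{(\mathcal S+\mathcal G)t}$, we have $\Phi=E+E*\mathcal I$. Since $\|\Phi(t)\|=1$, this implies $\sup_t\|E(t)\|\le1/(1-\|\mathcal I\|_0)$. Consequently,

$$\|\mathcal I\|_\kappa\le\frac{\Theta b}{1-\Theta b},\qquad\sup_{t\ge0}\|\Phi(t)-e^{(\mathcal S+\mathcal G)t}\|\le\frac{\Theta b}{1-2\Theta b}.\tag{21}$$

To lowest order, Eq. (20) amounts to inserting $\Pi$ in Eq. (16) and letting $t\to\infty$.

Under Eq. (3), with $\Gamma\tau\le1/16$, we can take $\kappa=3/(8\tau)$ and $b=2\Gamma$. Without measurement, $\Theta=1/\kappa$, and the error in Eq. (21) is at most $16\Gamma\tau$ for every $H_S$ and every $d$.

With a measurement, $\Theta$ depends on $\mathcal S$. To remove this dependence, let us replace Eq. (20) by

$$\mathcal G=\int_0^\infty du\,\mathcal K(u)\,\mathcal R_{\mathcal G}(u).\tag{22}$$

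When there are no fast eigenvalues, $\mathcal R_{\mathcal G}(u)=e^{-(\mathcal S+\mathcal G)u}$, and this is the stationary equation of [14].

Suppose that $\theta\equiv150d^6b/\kappa<1$. Consider the compact convex set of Hermiticity-preserving $\mathcal G$ with traceless output and $\|\mathcal G\|\le\nu/2$. By Eq. (9), the right-hand side of Eq. (22) has norm at most

$$\pi Nb=\frac{7\pi}{150}\,\theta\nu<\frac\nu2.$$

It therefore maps that set into itself, and it is continuous by dominated convergence. Brouwer's theorem provides a solution.

For any such solution, define

$$\mathcal J(t)=\int_0^\infty du\,\mathcal K(u)\mathcal Q_u(t)=(\mathcal K*E)(t)-\mathcal GE(t).$$

Equation (11) gives $\|\mathcal J\|_\nu\le\theta$. Moreover, $\dot E=\mathcal SE+\mathcal K*E-\mathcal J$, so that $E$ solves Eq. (5) with the source $-\mathcal J$. Hence

$$E=\Phi-\Phi*\mathcal J.$$

The error is thus the convolution of a channel with a function of small integral, which is why no mixing hypothesis is needed. Inverting the last identity gives $\Phi=E+E*\mathcal I$, with $\mathcal I=\mathcal J+\mathcal J*\mathcal J+\cdots$, and this is Eq. (18).

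We have arrived at the main result. *Let $\hat c(\kappa+b)\le b$ and $\theta=150d^6b/\kappa<1$. For every $H_S$ and every set of $L_j$, Eq. (22) has a solution with $\|\mathcal G\|\le\pi d^2b$. Equation (18) then holds exactly and, with $\nu=\kappa/(7d^4)$,*

$$\boxed{\int_0^\infty e^{\nu t}\|\mathcal I(t)\|\,dt\le\frac{\theta}{1-\theta},\qquad\sup_{t\ge0}\big\|\Phi(t)-e^{(\mathcal S+\mathcal G)t}\big\|\le\theta.}\tag{23}$$

*For a bath with correlation time $\tau$, one can take $\theta=800d^6\Gamma\tau$ and $\nu=3/(56d^4\tau)$.*

The semigroup preserves trace and Hermiticity, and it becomes exact after the transient. Indeed, integrating Eq. (18) from $s$ to any $t\ge s$ gives

$$\|\Phi(t)-e^{(\mathcal S+\mathcal G)(t-s)}\Phi(s)\|\le\theta\,\frac{1+\theta}{1-\theta}\,e^{-\nu s}.$$

*Slowly decaying correlations.* Algebraic tails can destroy the invertibility of $\Phi$ even without measurement [18], so here we allow a residual. Let $c$ be merely integrable. Call a line long if its length exceeds $T$, and put $\delta=\int_T^\infty c(u)du$. A superscript $T$ will denote quantities built from short lines only.

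The quantity $\dot\Phi-\mathcal S\Phi$ is the sum of the diagrams with a line ending at $t$. Let us read their lines in order of decreasing right ends, $t=t_1>t_2>\cdots$. We stop as soon as either the last connected component is complete or we meet a long line belonging to it. The first alternative yields $\mathcal K^T*\Phi$.

In the second alternative, let line $j$ be the long one. Either $j=1$, or the preceding lines form a connected short diagram whose union contains $t_j$. The unread lines form an arbitrary diagram in $[0,t_j]$. Their sum restores the exact global evolution on that interval, interrupted by the system operators of the lines already read. This evolution is contractive, so, as in [7,8], the unread lines cost a factor of at most one. Thus

$$\dot\Phi=\mathcal S\Phi+\mathcal K^T*\Phi+\mathcal Y,\qquad\|\mathcal Y(t)\|\le\delta\Big[1+\int_0^\infty u\,k^T(u)\,du\Big].\tag{24}$$

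Let us choose $T=1/(m+11\Gamma)$, $b=11\Gamma/2$ and $\kappa=m+b$. Then $2\hat c^T(m+2b)\le2e\Gamma\le b$, so the short lines satisfy Eq. (12) with $r=2$. They define a convergent generator $\mathcal G^T(t)$ through Eq. (15). Also $\|k^T\|_\kappa\le b/2\le\kappa/2$, which gives $\|\mathcal Y\|\le3\delta/2$.

Define $\Xi=\dot\Phi-(\mathcal S+\mathcal G^T)\Phi$ and $U(s,t)=\Phi^T(s)\Phi^T(t)^{-1}$. We insert

$$\Phi(s)=U(s,t)\Phi(t)-\int_s^tdv\,U(s,v)\Xi(v)$$

into Eq. (24) and use Eq. (13), obtaining

$$\Xi(t)=\mathcal Y(t)-\int_0^tds\,\mathcal K^T(t-s)\int_s^tdv\,U(s,v)\Xi(v).$$

By Eq. (14), the double integral has norm at most $(\|k^T\|_\kappa/\kappa)\sup_{v\le t}\|\Xi(v)\|$, and the prefactor is at most $1/2$. This gives the third result. *For every integrable $c$ and all $t$,*

$$\boxed{\big\|\dot\Phi(t)-[\mathcal S+\mathcal G^T(t)]\Phi(t)\big\|\le3\int_{1/(m+11\Gamma)}^\infty c(u)\,du.}\tag{25}$$

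Like Eq. (17), this remains valid for time-dependent $H_S$ and $L_j$.

Reference [8] has $m=0$ and assumes $\int u^nc\le\Gamma\,n!\,\tau^n$ only up to $n=\lceil2/\sqrt{\Gamma\tau}\rceil$. With that moment, and for $33\sqrt{\Gamma\tau}\le1$, the right-hand side of Eq. (25) is at most

$$3\Gamma\,n!\,(11\Gamma\tau)^n\le3\Gamma\big(33\sqrt{\Gamma\tau}\big)^{2/\sqrt{\Gamma\tau}}.$$

Compared with $\Gamma e^{-2/\sqrt{\Gamma\tau}}$, the exponent gains a factor that diverges logarithmically at weak coupling.

The dependence on $m$ can again be exchanged for a dependence on $d$. Take $b=3\Gamma$, $\kappa=900d^6\Gamma$ and $T=1/(\kappa+b)$, and solve Eq. (22) with $\mathcal K^T$, for which $\theta=1/2$. Equation (24) gives $\Phi=\Phi^T+\Phi^T*\mathcal Y$. Hence Eq. (18) holds up to $\mathcal Y+\mathcal I*\mathcal Y$, whose norm is at most $3\delta$ for every measurement.

## V. Example

Let us take a qubit with $H_S=0$ under phase noise, $A=\sigma_z$. Instead of the commuting measurement of [4], we choose $L=\lambda\sigma_x$. Then $m=2\lambda^2$, and $\mathcal S$ annihilates $1$ and $\sigma_x$, while it multiplies $\sigma_y$ and $\sigma_z$ by $-m$. By Eq. (4), $\mathcal K_1$ annihilates $1$ and $\sigma_z$, and

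$$\mathcal K_1(u)\sigma_x=-4\,\mathrm{Re}\,C(u)\,e^{-mu}\sigma_x,\qquad\mathcal K_1(u)\sigma_y=-4\,\mathrm{Re}\,C(u)\,\sigma_y.$$

We write $x=\langle\sigma_x\rangle$ and $y=\langle\sigma_y\rangle$.

Consider first the zero-temperature Ohmic bath of [4], for which $C(u)=\eta\Omega^2/(1+i\Omega u)^2$ and $\Gamma=2\pi\eta\Omega$. Equation (16) predicts

$$\dot y=-\Big[m+4\int_0^t\mathrm{Re}\,C(u)\,e^{mu}du\Big]y.$$

Since $\mathrm{Re}\,C(u)\sim-\eta/u^2$, the bracket tends to $-\infty$. The second-order equation therefore makes any nonzero $y$ diverge, for every $\lambda\ne0$ and $\eta>0$. In contrast, the generator of Eq. (25) is bounded, and its residual never exceeds $12\eta(m+11\Gamma)$.

From now on, let $C(u)=(\Gamma/4\tau)e^{-|u|/\tau}$, which saturates Eq. (3). All insertions are then commutators with $\sigma_z$, so $\mathcal K$ and $\Phi$ are diagonal in the Pauli basis.

To test the threshold of Eq. (17), suppose that $\Delta=m-1/\tau>0$, and fix $\kappa>0$ with $0<1/\tau-\kappa<\Delta$. Equation (6), with $b$ fixed and $r\propto1/\Gamma$, gives $\|\mathcal K\|_\kappa=O(\Gamma)$ and $\|\mathcal K-\mathcal K_1\|_\kappa=O(\Gamma^2)$. Because $m>\kappa$, iterating Eq. (5) with $y(0)=1$ yields, uniformly in $t$,

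$$e^{t/\tau}y(t)=e^{-\Delta t}-\frac\Gamma\tau\int_0^tve^{-\Delta v}dv+O\big(\Gamma^2e^{(1/\tau-\kappa)t}\big).$$

At the time when $e^{-\Delta t}=\Gamma/(2\tau\Delta^2)$, the right-hand side is $-\Gamma/(2\tau\Delta^2)+o(\Gamma)$. So $y$ changes sign, and $\Phi$ is singular at some instant, for all sufficiently small $\Gamma>0$. No homogeneous time-local equation with a locally bounded generator can produce a singular propagator. *The threshold $m\tau=1$ is therefore sharp, and beyond it a source such as that of Eq. (18) is unavoidable.*

Equation (21) covers both sides of the threshold. Let $\Gamma\tau\le1/100$.

- If $m\tau<1/2$, take $\kappa=3/(4\tau)$ and $b=5\Gamma$. Then $\Pi=1$ and $\Theta\le1/(\kappa-m)\le4\tau$.
- If $m\tau\ge1/2$, take $\kappa=1/(4\tau)$ and $b=2\Gamma$. Then $\Pi X=(X+\sigma_xX\sigma_x)/2$ and $\Theta=1/\kappa+1/(m-\kappa)\le8\tau$.

In both cases $\Theta b\le20\Gamma\tau$, and the generator (20) satisfies

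$$\sup_{t\ge0}\|\Phi(t)-e^{(\mathcal S+\mathcal G)t}\|\le34\,\Gamma\tau\qquad\text{for every }\lambda.\tag{26}$$

Its leading term damps $x$ at the rate $\Gamma/(1+2\lambda^2\tau)$, which is the familiar Zeno suppression [19].

Finally, the order $\Gamma\tau$ cannot be improved. For $\lambda=0$ and $x(0)=1$, the exact solution is $x(t)=\exp\{-\Gamma[t-\tau(1-e^{-t/\tau})]\}$ [2]. A semigroup that stays within $\varepsilon$ of $\Phi$ must then obey

$$3\varepsilon+\varepsilon^2\ge\|\Phi(\tau)^2-\Phi(2\tau)\|\ge(1-e^{-1})^2\,\Gamma\tau+O(\Gamma^2\tau^2).$$

## VI. Conclusion

We have extended the hybrid description of a finite-duration measurement to all orders in the coupling to a Gaussian environment. At weak coupling and below the sharp threshold $m\tau=1$, the equation of Brasil and Napolitano is the first term of the convergent series (17). At any measurement strength, the dynamics obeys Eq. (18) and stays within $O(\Gamma\tau)$ of a semigroup forever. That order is optimal, and the constant depends only on the dimension.

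The results have three limitations. Exactness requires exponentially decaying correlations, and otherwise we obtain only the residual (25). Unlike the generators of [10,11], ours contain all orders and need not have Lindblad form, although the semigroup of Eq. (23) always lies within $\theta$ of a channel. Lastly, for Eq. (22) we prove existence of a solution but not uniqueness, and we do not know the optimal dependence on $d$.
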